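\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\NN}{\mathcal N}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\title{Exterior Potentials for a Gradient-Weighted Hessian Equation:\\
All Exponents and Optimal Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We solve the exterior Dirichlet problem for the gradient-weighted $k$-Hessian
operator of Wang and Yang for all $1<p<n-k+1$, the exact range of solvability,
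and on every bounded smooth domain. The potential is unique and Lipschitz. It is
smooth near infinity, where all its derivatives have radial asymptotics.
Lipschitz regularity cannot be improved to $C^1$: for $2\le k\le n-2$ and every
$p\ne k+1$ in this range, some smooth strictly star-shaped, strictly $k$-convex
domain has a potential that is not $C^1$. The examples have many thin spikes.
Their singularities are detected by comparing two rates of decay on a subspace
of symmetry.
\end{abstract}

\section{Introduction and main results}

Level sets of exterior potentials provide a route to Minkowski inequalities.
Agostiniani, Fogagnolo and Mazzieri \cite{AFM} used the $p$-capacitary potential,
and Xiao \cite{Xiao} used the homogeneous $k$-Hessian equation. Wang and Yang
\cite{WY2} joined the two equations in one family. Their boundary inequality
requires a $C^1$ potential, which they construct in \cite{WY} for $p$ in a short
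interval depending on the domain. We find all exponents for which a potential
exists. On the class of domains treated in \cite{WY}, we also find all exponents
for which it is always $C^1$.

Let $\sigma_j$ be the elementary symmetric functions of the eigenvalues of a
symmetric matrix, let $T_{j-1}$ be the derivative of $\sigma_j$, and let
$\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. For a bounded open set $\Omega$ put
$E=\RR^n\setminus\overline\Omega$. The problem is
\begin{equation}\label{eq:problem}
 \Div\bigl(|Du|^{p-k-1}T_{k-1}(D^2u)Du\bigr)=0\ \text{ in }E,\qquad
 u|_{\partial\Omega}=1,\qquad \lim_{|x|\to\infty}u(x)=0.
\end{equation}
The case $k=1$ is the $p$-Laplace equation, whose solutions are $C^1$
\cite{Lewis}. The case $p=k+1$ is the homogeneous $k$-Hessian equation. There
$C^{1,1}$ solutions were obtained by Ma and Zhang \cite{MZ} for convex domains
and, when $k<n/2$, by Xiao \cite[Theorem~1.2]{Xiao} for star-shaped, strictly
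$(k-1)$-convex domains; see also \cite{Zhang}.

Throughout, we write
\[
 q=\frac{p-1}{k},\qquad \alpha=\frac{n-k-p+1}{p-1},\qquad
 P_q(\xi)=I+(\sqrt q-1)\frac{\xi\otimes\xi}{|\xi|^2},\qquad
 M_q(\xi,A)=P_q(\xi)AP_q(\xi).
\]
Where $Du\ne0$, the equation in \eqref{eq:problem} says that $\sigma_k$ vanishes
on $M[u]=M_q(Du,-D^2u)$ \cite[Lemma~2.1]{WY}. We adopt the viscosity branch of
\cite{WY}. A \emph{potential} of $\Omega$ is a function $u\in C(\RR^n)$ that
equals one on $\overline\Omega$, tends to zero at infinity, and passes the
following tests in $E$. If a smooth $\phi$ touches $u$ at a point where
$D\phi\ne0$, then $M[\phi]\notin\Gamma_k$ for contact from above, and
$M[\phi]\in\overline\Gamma_k$ for contact from below.

A smooth domain is strictly star-shaped if its boundary is a smooth radial graph
over the sphere. It is strictly $k$-convex if its outward principal curvatures
lie in $\Gamma_k$; for $k=0$ this is no condition. Theorem~1.1 of \cite{WY}
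concerns strictly star-shaped, strictly $k$-convex domains, with $1\le k\le n-2$
and $1<p<1+\varepsilon_0(\Omega,n,k)$. It gives a unique potential, smooth on
$\overline E$ and without critical points, whose levels are strictly star-shaped
and strictly $k$-convex. It also gives
$D^j(u-\mathsf a|x|^{-\alpha})=o(|x|^{-\alpha-j})$ for $j\le2$, and the limit of
$(p-1)|Du|$ on $\partial\Omega$ as $p\downarrow1$. Our first result removes the
restrictions on the exponent and on the shape of the domain from existence,
uniqueness and the asymptotics.

\begin{theorem}\label{thm:existence}
Let $n\ge2$, $1\le k\le n-1$ and $p>1$. Let $\Omega$ be a nonempty bounded union
of open balls of one radius $R$, for instance any bounded domain of class $C^2$.
Then $\Omega$ has a potential if and only if $p<n-k+1$. In this range the
potential $u$ is unique and has the following properties.
\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=*]
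\item $0<u\le1$, and $u$ is Lipschitz with constant $\alpha/R$. Whenever
$B_r(x_0)\subset\Omega$, one has $u\ge(r/|x-x_0|)^\alpha$ in $E$.
\item Outside a compact set, $u$ is a smooth solution without critical points
and its levels are uniformly convex. For some $\mathsf a>0$ and every $j\ge0$,
\[
 D^j\bigl(u(x)-\mathsf a|x|^{-\alpha}\bigr)=O(|x|^{-\alpha-j-1})
 \qquad\text{as }|x|\to\infty.
\]
\item If $\Omega$ is smooth, strictly star-shaped and strictly $(k-1)$-convex,
then $u<1$ in $E$ and every level in $E$ is a Lipschitz radial graph. There are
$c,C>0$ such that
\[
 cu\le-x\cdot Du\le|x||Du|\le Cu\qquad\text{a.e.\ in }E.
\]
\item If $\Omega$ is smooth and sufficiently close to the unit ball in
$C^{2,1/2}$, depending on $n,k,p$, then $u$ is smooth on $\overline E$, has no
critical points, and all its levels are strictly star-shaped and uniformly convex.
\end{enumerate}
\end{theorem}

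Translated balls show that the rate in (E2) is sharp. Under the hypotheses of
\cite{WY}, uniqueness identifies $u$ with the smooth potential constructed there.
It is natural to expect that potential to stay smooth, with $k$-convex levels,
throughout the range of Theorem~\ref{thm:existence}. This fails at every exponent.

\begin{theorem}\label{thm:singular}
Let $1\le k\le n-2$ and $1<p<n-k+1$. There is a bounded smooth strictly
star-shaped, strictly $k$-convex domain whose potential $u$ behaves as follows.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $k\ge2$ and $p\ne k+1$, then $u\notin C^1(E)$.
\item If $k=1$ or $p=k+1$, then $u$ is not a $C^2$ function on $E$ with nonzero
gradient and with level curvatures in $\overline\Gamma_k$.
\end{enumerate}
\end{theorem}

Thus the number $\varepsilon_0$ in \cite{WY} cannot be chosen independently of
$\Omega$, and Lipschitz continuity in (E1) cannot be replaced by $C^1$ regularity.
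Combining (a) with \cite{Lewis,Xiao} gives a complete answer in this range of
$k$ and $p$: \emph{the potentials of all smooth strictly star-shaped, strictly
$k$-convex domains are $C^1$ in $E$ if and only if $k=1$ or $p=k+1$.}
We do not decide whether convexity of $\Omega$ forces smoothness, or whether
Xiao's $C^{1,1}$ solution is always smooth.

Theorem~\ref{thm:existence} rests on a comparison principle that needs no smooth
solution. Its penalty function is an adaptation of Caffarelli's sup-convolution
over balls of variable radius \cite{Caf}, and the division into two cases follows
Barles and Busca \cite{BB}. At infinity we use reflection, as in \cite{AC}, and
Savin's small perturbation theorem \cite{Savin}.

For Theorem~\ref{thm:singular} we take domains symmetric about a subspace of
dimension $n-k+1$. If $1-u$ is $C^1$, its restriction to this subspace is a
subsolution of the $(q+1)$-Laplace equation. A barrier with a corner along the
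subspace, shaped like the singular solutions in \cite{Urbas}, only requires an
inequality for the ordinary Laplacian. For $q\ne1$ the two operators give
incompatible rates of decay at the vertex of a suitable cone. We imitate that
cone by a $k$-convex domain with many thin spikes. Attaching thin tubes while
keeping the mean curvature positive is familiar from \cite{LM}, and the
collective effect of many small obstacles from \cite{RT}.

Section~\ref{sec:prelim} contains the algebra of the weighted Hessian and the
comparison principle. Theorem~\ref{thm:existence} is proved in
Section~\ref{sec:existence}. Section~\ref{sec:obstruction} develops the
obstruction to $C^1$ regularity. Section~\ref{sec:spikes} constructs the domains
and proves Theorem~\ref{thm:singular}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The weighted Hessian and radial solutions}

In this subsection we fix the viscosity terminology, collect the matrix facts
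used later, and show that solutions close to a radial one are smooth.

We work with $z=1-u$. Put $G(0,A)=0$ and
\[
 G(\xi,A)=|\xi|^2\max\{t:M_q(\xi,A)-tI\in\overline\Gamma_k\}\qquad(\xi\ne0).
\]
This operator is continuous and nondecreasing in $A$. A \emph{subsolution} is an
upper semicontinuous viscosity solution of $G(Dz,D^2z)\ge0$, and a
\emph{supersolution} is a lower semicontinuous viscosity solution of
$G(Dz,D^2z)\le0$. Equivalently, upper tests with nonzero gradient have
$M_q(D\phi,D^2\phi)\in\overline\Gamma_k$ in the first case, and lower tests with
nonzero gradient have $M_q(D\phi,D^2\phi)\notin\Gamma_k$ in the second. So $u$
passes the branch tests exactly when $z$ is a solution. Both classes are
preserved by adding constants, multiplying by positive constants, and composing
with similarities of $\RR^n$.

We use the following standard facts; see \cite{CNS}. The cone $\Gamma_k$ is
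convex, with closure $\{\sigma_1\ge0,\dots,\sigma_k\ge0\}$. Both cones are
preserved by adding a nonnegative matrix, and adding a positive definite matrix
sends $\overline\Gamma_k$ into $\Gamma_k$. Restricting a quadratic form to a
hyperplane sends $\Gamma_k$ into $\Gamma_{k-1}$. In particular, a form in
$\overline\Gamma_k$ has nonnegative trace on each subspace of codimension $k-1$.

\begin{lemma}[Matrix facts]\label{lem:algebra}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $A'$ is the restriction of $A$ to $\xi^\perp$, then
$\sigma_j(M_q(\xi,A))=(1-q)\sigma_j(A')+q\sigma_j(A)$.
\item If $A$ ranges over a compact subset of $\Gamma_j$, then
$\diag(tI_{k-1},A)\in\Gamma_{k-1+j}$ for all large $t$.
\item Let $\gamma$ be the one-homogeneous function equal to one on the boundary
of a smooth strictly star-shaped, strictly $(j-1)$-convex domain. For each $q>0$
and all large $m$, one has $M_q(D\gamma^m,D^2\gamma^m)\in\Gamma_j$ away from the
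origin.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an orthonormal frame containing $\xi/|\xi|$. The congruence by $P_q$
multiplies the principal minors containing that index by $q$ and fixes the
others. This gives (a). In (b), $\sigma_i(\diag(tI_{k-1},A))$ is a polynomial in
$t$. For $i\le k-1+j$ its leading coefficient is a positive multiple of
$\sigma_l(A)$, where $l=\max\{0,i-k+1\}\le j$.

For (c), which is Xiao's device \cite{Xiao} when $q=1$, it suffices to work on
$\{\gamma=1\}$. There
$m^{-1}D^2\gamma^m=D^2\gamma+(m-1)D\gamma\otimes D\gamma$. The tangential block
$A'$ is $|D\gamma|$ times the shape operator, so it lies in $\Gamma_{j-1}$. Only
the normal entry depends on $m$, and its coefficient in $\sigma_i$ is
$\sigma_{i-1}(A')>0$ for $i\le j$.
\end{proof}

\begin{lemma}[Radial solutions]\label{lem:radial}
Let $p>1$ and $Z(x)=g(|x|)$, where $g'(r)=r^{-\alpha-1}$. Then $Z$ is a solution
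in $\RR^n\setminus\{0\}$, and $G$ is smooth and uniformly elliptic near each of
its jets. There are $\eta,C_j>0$ such that every solution $z$ in
$\{1/2<|x|<4\}$ with $\sup|z-Z|\le\eta$ is smooth near $\{1\le|x|\le2\}$ and
satisfies
\[
 \|z-Z\|_{C^j(\{1\le|x|\le2\})}\le C_j\sup|z-Z|\qquad(j\ge0).
\]
\end{lemma}

\begin{proof}
Since $q(\alpha+1)=(n-k)/k$, the matrix $M_q(DZ,D^2Z)$ is a positive multiple of
$\Lambda=\diag(1,\dots,1,-(n-k)/k)$. As in \cite[Lemma~2.1]{WY},
\[
 \sigma_j(\Lambda)=\binom{n-1}{j-1}\Bigl(\frac{n-j}{j}-\frac{n-k}{k}\Bigr),
\]
so $\Lambda\in\partial\Gamma_k$. The eigenvalues of $T_{k-1}(\Lambda)$ are
$\frac1k\binom{n-2}{k-1}$ and $\binom{n-1}{k-1}$, both positive. The implicit
function theorem applied to $\sigma_k(M_q-tI)=0$ now gives the assertion about $G$.

Savin's theorem \cite{Savin} states the following. Suppose that $F(\xi,A,x)$ is
degenerate elliptic, that $F(0,0,x)=0$, and that $F$ is $C^2$ and uniformly
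elliptic in a $\delta$-neighborhood of the points $(0,0,x)$. Then viscosity
solutions in a ball with sufficiently small supremum have $C^{2,1/2}$ norm at most
$\delta$ in the half ball. Apply this on small balls to $z-Z$, with
$F=G(DZ+\xi,D^2Z+A)$. Schauder theory \cite[Ch.~6]{GT} then bounds all derivatives
of $z$ on a smaller annulus. There $z-Z$ solves a homogeneous linear uniformly
elliptic equation whose coefficients have bounded derivatives of every order.
The estimate follows.
\end{proof}

\subsection{The comparison principle}

In this subsection we compare arbitrary subsolutions and supersolutions. The
equation has no zeroth-order term, so the strict inequality must come from the
penalty function.

\begin{proposition}[Comparison]\label{prop:comparison}
Let $U\subset\RR^n$ be open. Let $z$ be a subsolution and $w$ a supersolution in
$U$, respectively upper and lower semicontinuous on $\overline U$. Suppose that
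$z\le w$ on $\partial U$ and, if $U$ is unbounded, that $\limsup(z-w)\le0$ at
infinity. Then $z\le w$ in $U$.
\end{proposition}

\begin{proof}
Subtracting a small constant from $z$ and truncating $U$, we may assume
$\overline U\subset B_L$. Suppose that $m_0=\max(z-w)>0$. Put $\delta=1/(4L^2)$ and
\[
 \vartheta(x,y)=|x-y|e^{-\delta|x|^2},\qquad
 m(t)=\max\{z(x)-w(y):x,y\in\overline U,\ \vartheta(x,y)\le t\}.
\]
By semicontinuity there is $t_0>0$ such that each pair with $\vartheta\le2t_0$
and $z(x)-w(y)\ge m_0$ lies in $U\times U$.

\emph{Case 1: $m(t_0)>m_0$.} Choose a smooth function $\beta$ with $\beta(0)=0$,
$\beta'>0$, $\beta(t_0)<m(t_0)-m_0$ and $\beta(2t_0)>\max z-\min w$. The maximum
of $z(x)-w(y)-\beta(\vartheta(x,y))$ exceeds $m_0$. It is therefore attained at a
pair $(\hat x,\hat y)\in U\times U$ with $d=|\hat x-\hat y|>0$. Write
$e=(\hat x-\hat y)/d$ and $b=\vartheta\beta'(\vartheta)>0$ at this pair. For any
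$\epsilon>0$, the theorem on sums \cite[Theorem~3.2]{CIL} gives a limiting
superjet $(\xi,X)$ of $z$ and a limiting subjet $(\eta,Y)$ of $w$ with
\[
 \xi=\frac bd(e-2\delta d\hat x),\qquad \eta=\frac bd\,e,\qquad
 \diag(X,-Y)\le D^2(\beta\circ\vartheta)+\epsilon I.
\]
Both gradients are nonzero, since $2\delta d|\hat x|<1$.

There is a positive multiple $T=\lambda O$ of a rotation with
\[
 T^{\mathsf T}e=e-2\delta d\hat x,\qquad \|I-T\|\le2\delta dL.
\]
Indeed, let $T^{\mathsf T}$ act as multiplication by a complex number on a plane
containing $e$ and $\hat x$, and by its modulus on the orthogonal complement.
In each direction $(h,Th)$ the first derivative of $\log\vartheta$ vanishes.
Since $D^2\log|x|\le I/|x|^2$, its second derivative is at most
\[
 d^{-2}|(I-T)h|^2-2\delta|h|^2\le(4\delta^2L^2-2\delta)|h|^2=-\delta|h|^2.
\]
Hence $X<T^{\mathsf T}YT$ for small $\epsilon$. As
$M_q(\xi,X)\in\overline\Gamma_k$ and $\xi=T^{\mathsf T}\eta$, we obtain
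\[
 \lambda^2O^{\mathsf T}M_q(\eta,Y)O=M_q(\xi,T^{\mathsf T}YT)\in\Gamma_k.
\]
This contradicts the supersolution property.

\emph{Case 2: $m(t_0)=m_0$.} Every point $x_0$ of the compact set
$K=\{z-w=m_0\}\subset U$ is now a local maximum of $z$. We claim that $z$ is
constant near $x_0$. Otherwise there is a ball $B_\rho(a)\subset\{z<z(x_0)\}$
whose boundary meets $\{z=z(x_0)\}$, with $z\le z(x_0)$ on
$\overline{B_{2\rho}(a)}\subset U$. For small $\epsilon>0$ put
$\phi=z(x_0)+\epsilon(\rho^{-\mu}-|x-a|^{-\mu})$. Then $z-\phi$ has an interior
maximum in $\rho/2<|x-a|<2\rho$. But $D\phi\ne0$, and $\tr M_q(D\phi,D^2\phi)$
has the sign of $n-1-q(\mu+1)$, which is negative for large $\mu$. This proves
the claim.

Fix $x_0\in K$. By the claim, $K_0=K\cap\{z=z(x_0)\}$ is compact and has a
neighborhood $V\Subset U$ with $z$ constant on $\overline V$. The minimum of $w$
on $\overline V$ is attained only on $K_0$. For $a\notin\overline V$ and small
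$\epsilon>0$, the function $w-\epsilon|x-a|^2$ thus has an interior minimum.
This gives a lower test with nonzero gradient and positive definite Hessian,
again a contradiction.
\end{proof}

\section{Construction of the potential and proof of Theorem~\ref*{thm:existence}}
\label{sec:existence}

In this section we obtain the potential by Perron's method. Its properties follow
by comparing it with its translates, reflections and dilates. Fix $L$ with
$\overline\Omega\subset B_L$.

\begin{proposition}[Solvability]\label{prop:solve}
A potential exists if and only if $p<n-k+1$. It is unique and satisfies
\textup{(E1)}. The function $z=1-u$ is a subsolution in all of $\RR^n$, and
\begin{equation}\label{eq:outer}
 u(x)\le(L/|x|)^\alpha\qquad(x\ne0).
\end{equation}
\end{proposition}

\begin{proof}
Suppose $p\ge n-k+1$, so that $\alpha\le0$, and let $B_R(x_0)\subset\Omega$. The
radial solution $\epsilon\int_R^{|x-x_0|}t^{-\alpha-1}\,dt$ is nonnegative on
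$\overline E$ and tends to infinity. For any potential it lies above $1-u$ by
Proposition~\ref{prop:comparison}. Letting $\epsilon\downarrow0$ gives $u\ge1$,
which is impossible.

Now let $\alpha>0$. On $\overline E$ define
\[
 \underline z=\max\{0,1-(L/|x|)^\alpha\},\qquad
 \overline z=\min_{B_R(x_0)\subset\Omega}\bigl(1-(R/|x-x_0|)^\alpha\bigr),
\]
with $\underline z=0$ on $B_L$. These are a continuous subsolution and a
continuous supersolution. Both tend to one at infinity. Each $x\in\overline E$
is within $R+\dist(x,\Omega)$ of one of the centers $x_0$, so
\begin{equation}\label{eq:upper}
 0\le\overline z\le\alpha\dist(x,\Omega)/R.
\end{equation}
In particular both barriers vanish on $\partial E$. Perron's method
\cite[Section~4]{CIL} and Proposition~\ref{prop:comparison} give a unique
continuous solution $z$ with these data, and $\underline z\le z\le\overline z$.
Extend it by zero to $\overline\Omega$. An upper test at a zero of $z$ has zero
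gradient, so $z$ is a subsolution in $\RR^n$.

By \eqref{eq:upper}, the subsolution $z(x+h)-\alpha|h|/R$ is nonpositive on
$\overline\Omega$. Comparison in $E$ shows that it is at most $z(x)$ everywhere.
This is the Lipschitz bound. The bound by an inscribed ball follows from
comparison with $1-(r/|x-x_0|)^\alpha$.
\end{proof}

\begin{proposition}[Behavior at infinity]\label{prop:infinity}
The potential satisfies \textup{(E2)}.
\end{proposition}

\begin{proof}
Let $H$ be an open half-space whose closure misses $\overline B_L$, and let
$x\mapsto x^*$ be reflection in $\partial H$. Comparison in $H$ gives
$z(x^*)\le z(x)$ there. If $|y|>|x|+2L$, the hyperplane bisecting $x$ and $y$ has
distance
\[
 \frac{|y|^2-|x|^2}{2|x-y|}\ge\frac{|y|-|x|}{2}>L
\]
from the origin, and the origin lies on the same side as $x$. Hence $u(y)\le u(x)$.

For $r\ge L$ let $a_-(r)$ and $a_+(r)$ be the minimum and maximum of $r^\alpha u$
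on $\partial B_r$. Comparison with radial solutions outside $B_r$ shows that
$a_-$ is nondecreasing and $a_+$ is nonincreasing. The reflection inequality gives
\[
 a_+(r+2L)\le(1+2L/r)^\alpha a_-(r).
\]
Thus $a_\pm$ have a common limit $\mathsf a>0$, with $a_-\le\mathsf a\le a_+$ and
$a_\pm(r)=\mathsf a+O(1/r)$. The solutions
$-\lambda^\alpha u(\lambda x)/(\alpha\mathsf a)$ therefore differ from
$Z=-|x|^{-\alpha}/\alpha$ by $O(1/\lambda)$ on $\{1/2<|x|<4\}$.
Lemma~\ref{lem:radial} gives smoothness and the same rate for all derivatives.
The estimates for $j\le2$ show that distant levels are noncritical and uniformly
convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
It remains to prove (E3) and (E4).

For (E3), take $\gamma$ and $m$ from Lemma~\ref{lem:algebra}(c) with $j=k$, and
choose $t>1$ so that $z\ge1/2$ on $\{\gamma=t\}$. Comparison gives
\[
 z\ge\frac{\gamma^m-1}{2(t^m-1)}\ge c(\gamma-1)
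 \qquad\text{on }\{1\le\gamma\le t\}
\]
for some $c>0$. For $x\in\partial\Omega$ and $1\le\lambda\le t$ it follows that
$u(\lambda x)\le1-c(\lambda-1)\le\lambda^{-c}$. Since $\lambda E\subset E$, a
second comparison gives
\[
 u(\lambda x)\le\lambda^{-c}u(x)\qquad(x\in\overline E).
\]
By iteration this holds for all $\lambda\ge1$. So $u$ decreases along rays at a
locally uniform positive rate. As $u$ is Lipschitz, its levels are Lipschitz
radial graphs. Differentiating at $\lambda=1$ gives $-x\cdot Du\ge cu$ almost
everywhere. The upper gradient bound follows from (E1) and (E2).

For (E4), suppose $B_{1-\epsilon}\subset\Omega\Subset B_{1+\epsilon}$. Then
$(1-\epsilon)^\alpha\le|x|^\alpha u\le(1+\epsilon)^\alpha$ outside
$B_{1+\epsilon}$. By Lemma~\ref{lem:radial}, $u$ is smooth for $|x|\ge3$ and is
close there to $|x|^{-\alpha}$ in the scale-invariant $C^3$ norm. Pull
$B_4\setminus\overline\Omega$ back to $B_4\setminus\overline B_1$ by a
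diffeomorphism that is $C^{2,1/2}$-close to the identity. The linearization of
$G$ at $1-|x|^{-\alpha}$ is uniformly elliptic and has no zeroth-order term. It
is therefore invertible in H\"older spaces with zero Dirichlet data
\cite[Ch.~6]{GT}. The implicit function theorem gives a classical solution in
$B_4\setminus\overline\Omega$ with the boundary values of $z$, close to
$1-|x|^{-\alpha}$ in $C^{2,1/2}$. It equals $z$ by comparison, and it is smooth
up to $\partial\Omega$ by Schauder theory. The assertions about the gradient and
the levels follow from closeness in $C^2$.
\end{proof}

\section{An obstruction to continuous differentiability}\label{sec:obstruction}

In this section we show that $C^1$ subsolutions obey a restriction inequality,
construct a Lipschitz subsolution that need not obey it, and find cones on which
the difference is visible. From now on $1\le k\le n-2$, and
\[
 N=n-k+1\ge3,\qquad x=(x',y)\in\RR^{k-1}\times\RR^N.
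\]
The variable $x'$ is absent when $k=1$. For $s>0$ and a function $\phi$ on $\RR^N$
with nonzero gradient, put
\[
 \NN_s\phi=\tr M_s(D\phi,D^2\phi)
 =\Delta\phi+(s-1)\frac{D^2\phi(D\phi,D\phi)}{|D\phi|^2}.
\]
This is the normalized $(s+1)$-Laplacian. An upper semicontinuous function is
\emph{$\NN_s$-subharmonic} if $\NN_s\phi\ge0$ for all upper tests with nonzero
gradient.

\begin{lemma}[Restriction]\label{lem:restriction}
Let $z\ge0$ be continuous on $\RR^n$, even in $x'$, and $C^1$ on $\{z>0\}$.
Suppose that $z$ is a subsolution with the parameter $q$ replaced by $s>0$. Then
$v=z(0,\cdot)$ is $\NN_s$-subharmonic in $\RR^N$.
\end{lemma}

\begin{proof}
For $k=1$ this is the definition. Let $k\ge2$, and let $\phi$ touch $v$ strictly
from above at $y_0$, with $D\phi(y_0)\ne0$. Then $v(y_0)>0$. The functions
$z(x',y)-\phi(y)-j|x'|^2$ have local maxima $x_j=(x_j',y_j)\to(0,y_0)$. Since $z$
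is $C^1$ and even in $x'$,
\[
 \xi_j:=(2jx_j',D\phi(y_j))=Dz(x_j)\longrightarrow\xi:=(0,D\phi(y_0)).
\]
For large $j$ we have
$M_s\bigl(\xi_j,\diag(2jI,D^2\phi(y_j))\bigr)\in\overline\Gamma_k$. Put
$W=\{0\}\times\RR^N$. The trace of this form on the subspace $P_s(\xi_j)^{-1}W$,
of codimension $k-1$, is nonnegative. For an orthonormal basis $(e_i)$ of that
subspace, the trace equals
\[
 \sum_{i=1}^N D^2\phi(y_j)\bigl(P_s(\xi_j)e_i,P_s(\xi_j)e_i\bigr),
\]
because $P_s(\xi_j)e_i\in W$. The limit $P_s(\xi)$ preserves $W$, so these sums
converge to $\NN_s\phi(y_0)$.
\end{proof}

Call a continuous two-homogeneous function $\psi$ on $\RR^N$ a \emph{profile} if
it is positive somewhere, and is smooth with $\Delta\psi>0$ near each point
$y\ne0$ where $\psi(y)\ge0$. Write $\psi_+=\max\{\psi,0\}$.

\begin{lemma}[A barrier with a corner]\label{lem:corner}
Let $k\ge2$ and $q>0$, and let $\psi$ be a profile. There are $K,\epsilon>0$ such
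that
\[
 w(x',y)=|x'|+\epsilon K|x'|^2+\epsilon\psi_+(y)
\]
is a subsolution in $B_3$.
\end{lemma}

\begin{proof}
There are no upper tests at points with $x'=0$. At a point with $\psi(y)\le0$,
an upper test also touches the convex function $|x'|+\epsilon K|x'|^2$ from
above, so its Hessian is nonnegative.

At the remaining points $w$ is smooth. With $e=x'/|x'|$,
\[
 Dw=\bigl((1+2\epsilon K|x'|)e,\ \epsilon D\psi\bigr),\qquad
 D^2w\ge\epsilon A,\qquad A=\diag(2KI_{k-1},D^2\psi).
\]
By homogeneity, $D^2\psi$ lies in a fixed compact subset of $\Gamma_1$.
Lemma~\ref{lem:algebra}(b) lets us fix $K$ so that
\[
 M_q((e,0),A)\ge\diag\bigl(2K\min\{1,q\}I_{k-1},D^2\psi\bigr)
\]
stays in a compact subset of $\Gamma_k$. In $B_3$ the direction of $Dw$ differs
from $(e,0)$ by $O(\epsilon)$. Hence $M_q(Dw,A)\in\Gamma_k$ for small $\epsilon$.
\end{proof}

For an open set $\omega\subset\Sph^{N-1}$ put
$\mathcal C_\omega=\{r\theta:0<r<1,\ \theta\in\omega\}$.

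\begin{proposition}[Two rates of decay]\label{prop:rates}
For each $s>0$ with $s\ne1$ there are a profile $\psi$, a nonempty open set
$\omega\subset\Sph^{N-1}$ with $\psi<0$ on $\overline\omega$, and constants $b>2$
and $C$ with the following property. If $v:B_1\to[0,1]$ is $\NN_s$-subharmonic
and vanishes on $\mathcal C_\omega\cup\{0\}$, then
\begin{equation}\label{eq:decay}
 v(y)\le C|y|^b\qquad\text{in }B_{1/2}.
\end{equation}
Moreover, given $q>0$, one can choose $s<\min\{1,q\}$ and such a profile with
$\NN_q\psi>0$ on $\{\psi>0\}$.
\end{proposition}

\begin{proof}
\emph{The case $s<1$.} Write $y=(y_1,\bar y)$ and set
\[
 \psi=\tfrac12(y_1^2-\tau|\bar y|^2),\qquad 0<\tau<\frac1{N-1}.
\]
Then $\Delta\psi=1-(N-1)\tau>0$. On $\{\psi\ge0\}\setminus\{0\}$ we have
\[
 \frac{D^2\psi(D\psi,D\psi)}{|D\psi|^2}
 =\frac{y_1^2-\tau^3|\bar y|^2}{y_1^2+\tau^2|\bar y|^2}\in[1-\tau,1],
\]
and therefore
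\[
 \NN_s\psi\le s(1-\tau)-(N-2)\tau,\qquad
 \NN_q\psi\ge\min\{1,q\}-(N-1)\tau.
\]
Since $N\ge3$, the first bound is negative when $\tau$ is close to $1/(N-1)$.
For the last assertion of the proposition, take instead
$\tau<\min\{1,q\}/(N-1)$ and $s<(N-2)\tau$. The first bound is again negative,
and the second is positive.

For small $\kappa>0$ put
\[
 \phi=|y|^\kappa(\psi+2\kappa|y|^2),\qquad
 \omega=\{\theta\in\Sph^{N-1}:\psi(\theta)<-\kappa\}.
\]
By compactness on the unit sphere and homogeneity, $D\phi\ne0$ and $\NN_s\phi<0$
on $\{\phi\ge0\}\setminus\{0\}$. In $B_1$, the set $\{\phi\le0\}$ lies in
$\mathcal C_\omega\cup\{0\}$, and $\phi\ge\kappa|y|^{2+\kappa}$ outside
$\mathcal C_\omega$. Thus $v\le C\phi$ on the boundary of
$B_{1/2}\cap\{\phi>0\}$, with $C=2^{2+\kappa}/\kappa$. A positive interior maximum
of $v-C\phi$ would give a forbidden test. Hence $v\le C\phi_+$ in $B_{1/2}$, which
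is \eqref{eq:decay} with $b=2+\kappa$.

\emph{The case $s>1$.} Let $\rho$ be the distance to a subspace $L$ of
codimension two, and put $\beta=(s-1)/(2s)$. Then
\[
 \NN_s\rho^\beta=-\tfrac12(s-1)\beta\rho^{\beta-2}.
\]
For $y_0\in L$ let $\phi=\rho^\beta+|y-y_0|^2$. On $B_\tau(y_0)\setminus L$ the
direction of $D\phi$ differs from $D\rho$ by $O(\tau^{2-\beta})$, and
$1\le\tau^{2-\beta}\rho^{\beta-2}$. Consequently
\[
 \NN_s\phi=\rho^{\beta-2}\bigl(-\tfrac12(s-1)\beta+O(\tau^{2-\beta})\bigr)<0
\]
there, for a fixed small $\tau=\tau(N,s)\le1/2$. Suppose that $v:B_2\to[0,1]$ is
$\NN_s$-subharmonic and vanishes on $L$. For $y_0\in L\cap B_1$, the argument at
an interior maximum gives $v\le\tau^{-2}\phi$ in $B_\tau(y_0)$. Taking $y_0$ to
be the projection of $y$ onto $L$, we find $\eta=\eta(N,s)>0$ such that
\begin{equation}\label{eq:eighth}
 v(y)\le\tfrac18\qquad\text{if }|y|<1\text{ and }\rho(y)\le\eta.
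\end{equation}

Choose $m\ge2$ distinct lines $l_i$ through the origin of $\RR^3$ so that the
distances $\rho_i$ to $L_i=l_i\times\RR^{N-3}$ satisfy $\min_i\rho_i(y)\le\eta|y|$
for all $y$. Put
\[
 \Pi=\prod_{i=1}^m\rho_i^{2/m},\qquad \psi=\Pi-\kappa|y|^2,\qquad
 \omega=\{\theta\in\Sph^{N-1}:\psi(\theta)<-\kappa/2\}.
\]
Away from the $L_i$, the function $\log\Pi$ is harmonic, so
$\Delta\Pi=|D\Pi|^2/\Pi$. This is a zero-homogeneous function of the first three
variables, positive by Euler's identity. On $\Sph^2$ it is comparable to
$\rho_i^{2/m-2}$ near $l_i$, so it tends to infinity there. It therefore has a
positive lower bound, and $\psi$ is a profile for small $\kappa>0$.

The set $\mathcal C_\omega\cup\{0\}$ contains each $L_i\cap B_1$. If $v$ vanishes
on it, rescaling \eqref{eq:eighth} gives
$\sup_{B_{r/2}}v\le\frac18\sup_{B_r}v$ for $0<r\le1$. Iteration proves
\eqref{eq:decay} with $b=3$.
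\end{proof}

\section{Domains with thin spikes and proof of Theorem~\ref*{thm:singular}}
\label{sec:spikes}

In this section we replace the cone $\mathcal C_\omega$ by mean-convex domains in
$\RR^N$, thicken these to $k$-convex domains in $\RR^n$, and play the two rates
of decay against each other.

\begin{proposition}[Thin spikes]\label{prop:spikes}
Let $\omega\subset\Sph^{N-1}$ be nonempty and open, and let $0<r_0<1$. For small
$\ell>0$ there are smooth strictly star-shaped, strictly mean-convex domains
$V_\ell\subset\RR^N$ with
\begin{equation}\label{eq:location}
 B_{r_0}\subset V_\ell,\qquad
 \overline{V_\ell}\subset\overline B_{r_0}\cup
 \{r\theta:0\le r\le1,\ \dist(\theta,\omega)\le\ell\},
\end{equation}
which have the following property. Fix $s>0$. If $v_\ell:\RR^N\to[0,1]$ are
Lipschitz, $\NN_s$-subharmonic and zero on $V_\ell$, then $v_\ell\to0$ locally
uniformly in $\mathcal C_\omega$ as $\ell\downarrow0$.
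\end{proposition}

\begin{proof}
The mean curvature $H$ of a radial graph $r=r_0e^{g(\theta)}$ satisfies
\[
 rH=\frac{N-1}{\sqrt{1+|\nabla g|^2}}
 -\Div_{\Sph}\frac{\nabla g}{\sqrt{1+|\nabla g|^2}}.
\]
Suppose that $g$ depends only on the spherical distance $t$ from a point, with
$g'=-\tan\varphi$ and $0\le\varphi<\pi/2$. Writing $a(t)=\sin^{N-2}t$, we get
\begin{equation}\label{eq:mean}
 rH=(N-1)\cos\varphi+(a\sin\varphi)'/a.
\end{equation}

Define $\delta$ by $\delta^{N-2}=c_0\ell^{N-1}$, where $c_0=c_0(N)>0$ is small.
Then $\delta/\ell\to0$. Choose a smooth function $\mu$ supported in
$(\delta,\ell/2)$ such that
\[
 0\le\mu\le\min\{a,a(4\delta)\},\qquad \mu=a\ \text{on }[2\delta,3\delta],
\]
with $\mu'\ge0$ on $[0,\ell/4]$ and $|\mu'|\le8a(4\delta)/\ell$ on
$[\ell/4,\ell/2]$. For $0\le\lambda<1$ put
\[
 \sin\varphi=\lambda\mu/a,\qquad g(t)=\int_t^{\ell/2}\tan\varphi,
\]
with $g=0$ for $t\ge\ell/2$. On $[0,\ell/4]$ the right side of \eqref{eq:mean} is
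positive. On $[\ell/4,\ell/2]$ we have $|\mu'|/a\le C(N)c_0$ and
$\mu/a\le C(N)c_0\ell$, so it is also positive once $c_0$ is small. The value
$g(0)$ increases continuously from zero to infinity as $\lambda\uparrow1$,
because $\mu=a$ on an interval. Choose $\lambda$ with $g(0)=\log(1/r_0)$. Then
$g$ has this value on all of $[0,\delta]$.

Let $\{\theta_i\}$ be a maximal $\ell$-separated subset of $\omega$, and set
\[
 V_\ell=\Bigl\{r\theta:0\le r<r_0\exp\sum_i g(\dist(\theta,\theta_i))\Bigr\}.
\]
The summands have disjoint supports. Thus $V_\ell$ is smooth, strictly
star-shaped and strictly mean-convex, and it satisfies \eqref{eq:location}. It
contains every point $r\theta$ with $r<1$ and $\dist(\theta,\theta_i)\le\delta$.

By \cite{JLM}, a Lipschitz $\NN_s$-subharmonic function is a weak subsolution of
the $(s+1)$-Laplace equation. Nonnegative weak subsolutions satisfy Caccioppoli's
inequality and the local maximum estimate \cite[Ch.~3]{HKM}. For $v=v_\ell$ and
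every ball $B$, these give
\begin{equation}\label{eq:weak}
 \int_{B_1}|Dv|^{s+1}\le C,\qquad
 \sup_Bv^{s+1}\le\frac{C}{|B|}\int_{2B}v^{s+1},\qquad C=C(N,s).
\end{equation}

Put $\varsigma=\min\{s+1,3/2\}$, so that $0<\varsigma-1<N-2$. Fix $0<r<1$ and let
$f(\theta)=v(r\theta)$. Along a geodesic from $\theta_i$, the function $f$
vanishes for $t\le\delta$. For $t\le\ell$, H\"older's inequality gives
\[
 f^\varsigma\le
 \Bigl(\int_\delta^\infty t^{-\frac{N-2}{\varsigma-1}}\,dt\Bigr)^{\varsigma-1}
 \int_\delta^\ell|\partial_tf|^\varsigma t^{N-2}\,dt
 =C\delta^{\varsigma-1-(N-2)}\int_\delta^\ell|\partial_tf|^\varsigma t^{N-2}\,dt.
\]
Integrating over the cap of radius $\ell$ about $\theta_i$ contributes a factor
$C\ell^{N-1}=C\delta^{N-2}/c_0$. These caps cover $\omega$ with bounded overlap.
Summing over $i$, integrating in $r$ and using \eqref{eq:weak}, we obtain
\[
 \int_{\mathcal C_\omega}v^{s+1}\le\int_{\mathcal C_\omega}v^\varsigma
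 \le C\delta^{\varsigma-1}\int_{B_1}|Dv|^\varsigma
 \le C\delta^{\varsigma-1}\longrightarrow0.
\]
The second estimate in \eqref{eq:weak} makes the convergence locally uniform.
\end{proof}

\begin{lemma}[Thickening]\label{lem:thicken}
Let $V\subset\RR^N$ be a bounded smooth strictly star-shaped, strictly mean-convex
domain, and let $U\subset\RR^n$ be an open neighborhood of
$\{0\}\times\overline V$. There is a smooth strictly star-shaped, strictly
$k$-convex domain $\Omega$, invariant under $x'\mapsto-x'$, with
$\{0\}\times\overline V\subset\Omega\Subset U$.
\end{lemma}

\begin{proof}
Let $\gamma$ be one-homogeneous and equal to one on $\partial V$. By
Lemma~\ref{lem:algebra}(c), $D^2\gamma^m\in\Gamma_2$ away from the origin for some
$m$. Choose a smooth convex function $\chi$ that vanishes on $(-\infty,1]$ and is
positive on $(1,\infty)$. Define
\[
 \Phi(y)=\chi(\gamma(y)^m)+\epsilon^2|y|^2,\qquad
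 \Psi(x',y)=t|x'|^2+\Phi(y),\qquad \Omega=\{\Psi<\epsilon\}.
\]
The function $\Phi$ is smooth and $D^2\Phi\in\Gamma_2$. For small $\epsilon$, the
set $\{\Phi<\epsilon\}$ contains $\overline V$ and lies in any prescribed
neighborhood of it. For large $t$ we then have $\Omega\Subset U$, and
$D^2\Psi\in\Gamma_{k+1}$ on $\overline\Omega$ by Lemma~\ref{lem:algebra}(b).
Since $x\cdot D\Psi>0$ for $x\ne0$, the domain is smooth and strictly
star-shaped. Restricting $D^2\Psi$ to the tangent planes of $\partial\Omega$
shows that it is strictly $k$-convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
In case (a) we have $q\ne1$. Set $s=q$, and take $\psi,\omega,b,C$ from
Proposition~\ref{prop:rates}. In case (b) take them, together with
$s<\min\{1,q\}$, from the last assertion of that proposition.

If $k\ge2$, let $w$ be the subsolution of Lemma~\ref{lem:corner}. If $k=1$, let
$w=\psi_+$, which is a subsolution because $\NN_q\psi>0$ on $\{\psi>0\}$.
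Multiply $w$ by a positive constant so that
\[
 w\le1-(2/3)^\alpha\quad\text{on }\overline B_3.
\]
Then $w(0,y)=c\psi_+(y)$ for some $c>0$. Let $A=\psi(\theta_+)>0$ be the maximum
of $\psi$ on the unit sphere. As $b>2$, we can fix $0<r_0<1/4$ with
\begin{equation}\label{eq:choice}
 C(2r_0)^b<2cAr_0^2.
\end{equation}

Take the domains $V_\ell$ of Proposition~\ref{prop:spikes}. Since $\psi<0$ on
$\overline\omega$, \eqref{eq:location} gives $\psi_+\le Ar_0^2$ on
$\overline{V_\ell}$ for small $\ell$. Lemma~\ref{lem:thicken} supplies smooth
strictly star-shaped, strictly $k$-convex domains $\Omega_\ell$ with
\[
 \{0\}\times\overline{V_\ell}\subset\Omega_\ell
 \Subset\{x\in B_2:w(x)<2cAr_0^2\}.
\]
Let $u_\ell$ be their potentials, and put $z_\ell=1-u_\ell$ and
$v_\ell=z_\ell(0,\cdot)$. By uniqueness, $z_\ell$ is even in $x'$. By
\eqref{eq:outer} with $L=2$, we have $z_\ell\ge w$ on $\partial B_3$. Comparison
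in $B_3\setminus\overline{\Omega_\ell}$ gives $z_\ell\ge w-2cAr_0^2$. In
particular,
\begin{equation}\label{eq:lower}
 v_\ell(2r_0\theta_+)\ge2cAr_0^2.
\end{equation}

Suppose that none of the domains $\Omega_\ell$ has the asserted property. We
claim that every $v_\ell$ is then $\NN_s$-subharmonic. In case (a), $z_\ell$ is
$C^1$ outside $\overline{\Omega_\ell}$, and Lemma~\ref{lem:restriction} applies
with $s=q$. In case (b), $z_\ell$ is $C^2$ there, with nonzero gradient, and the
tangential block of its Hessian lies in $\overline\Gamma_k$. By
Lemma~\ref{lem:algebra}(a), for $1\le j\le k$ the quantity
$\sigma_j(M_t(Dz_\ell,D^2z_\ell))$ is affine in $t$. It is nonnegative at $t=0$
and at $t=q$, hence at $t=s$. So $z_\ell$ is a subsolution with parameter $s$,
and Lemma~\ref{lem:restriction} again proves the claim.

The upper relaxed limit
\[
 v(y)=\limsup_{\ell\downarrow0,\ y'\to y}v_\ell(y')
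\]
takes values in $[0,1]$ and is $\NN_s$-subharmonic \cite[Section~6]{CIL}. It
vanishes on $B_{r_0}$, and on $\mathcal C_\omega$ by
Proposition~\ref{prop:spikes}. Now \eqref{eq:lower} and \eqref{eq:decay} give
\[
 2cAr_0^2\le v(2r_0\theta_+)\le C(2r_0)^b,
\]
contrary to \eqref{eq:choice}. Hence some $\Omega_\ell$ has the asserted property.
\end{proof}

\end{document}
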